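\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{TheoremIntro}{Theorem}
\renewcommand{\theTheoremIntro}{\Alph{TheoremIntro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\renewcommand{\P}{\mathsf P}
\newcommand{\D}{\mathsf D}
\newcommand{\I}{\mathsf I}
\newcommand{\mB}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.} }
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal stability constants in Gagliardo-Nirenberg-Sobolev inequalities]{Stability constants of optimal order in Gagliardo-Nirenberg-Sobolev inequalities\\ Tails, flows and information}
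\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonforte, Dolbeault, Nazaret and Simonov proved that, under a decay condition on the tails, the deficit in the Gagliardo-Nirenberg-Sobolev inequalities of Del Pino and Dolbeault controls a relative Fisher information. We determine the best constant in this estimate up to a factor which is universal in all dimensions $d\ge3$, Sobolev's inequality included. In the subcritical range we measure the tails direction by direction and obtain a constant which does not deteriorate with the dimension, nor in the logarithmic Sobolev limit, and whose leading term for large tails is exact. We also prove an estimate without any tail condition and show that the tail condition is necessary for a linear estimate, even if the mass, the center of mass and the second moment are prescribed.
\end{abstract}

\maketitle

\section*{Foreword}

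A small bump placed far from the origin has little effect on the deficit of a Gagliardo-Nirenberg-Sobolev inequality, and a large effect on the relative Fisher information. Close to the critical exponent, the same is true of a dilation. The purpose of this paper is to show that these two examples account for the size of the best stability constant.

The constructive estimates of~\cite{BDNS} are obtained by waiting until a solution of the fast diffusion equation is uniformly close to a Barenblatt profile. The waiting time involves the constant in Moser's Harnack inequality, which is enormous. Our constants involve no regularity estimate. They come from mass transport, from a spectral gap, and from a bound on the information carried by a noisy observation of the relative pressure gradient.

\section*{Introduction}

Let $d\ge1$, $m_1=1-1/d$, and $m\in[m_1,1)$ with $m>1/2$. We set
\[
p=\frac1{2m-1}\,,\quad n=\frac1{1-m}\,,\quad\alpha=1+d\,(m-m_1)\,,\quad N=\alpha\,n=2n-d\,,\quad\gamma=1-\frac2N\,.
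\]
Let $\mB(x)=(1+|x|^2)^{-n}$ be the Barenblatt profile and $\M$ its mass. We denote by $\mathscr V$ the set of the nonnegative functions $v=f^{2p}$ on $\R^d$ with mass $\M$, center of mass $0$, finite second moment and $\nabla f\in\mathrm L^2$. The subset on which $\int|x|^2v=\int|x|^2\mB$ is denoted by $\mathscr V_2$. The relative entropy and the relative Fisher information are
\[
\mathcal F[v]=\frac1{m-1}\int\big(v^m-\mB^m-m\,\mB^{m-1}(v-\mB)\big)\,dx\,,\quad\mathcal I[v]=\frac m{1-m}\int v\,|\nabla v^{m-1}-2x|^2\,dx\,.
\]
By~\cite{DD}, the sharp inequality $\|\nabla f\|_2^\vartheta\,\|f\|_{p+1}^{1-\vartheta}\ge\mathcal C_{\rm GNS}\|f\|_{2p}$ is equivalent to $\mathcal I\ge4\,\mathcal F$. The critical case $m=m_1$, $d\ge3$, is Sobolev's inequality. We study the smallest constant $\Lambda$ such that
\begin{equation}\label{S}\tag{S}
\mathcal I[v]\le\Lambda\,\big(\mathcal I[v]-4\,\mathcal F[v]\big)
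\end{equation}
on a given subset of $\mathscr V$. In the notation of~\cite{BDNS}, this is the improved entropy - entropy production inequality $\mathcal I\ge(4+\zeta)\,\mathcal F$ with $\zeta=4/(\Lambda-1)$. It is also the stability estimate $\delta[f]\ge\Lambda^{-1}\int|(p-1)\nabla f+2x\,f^p|^2dx$ for the deficit $\delta$.

The main results of~\cite[Theorems~5.1 and~6.1]{BDNS} give~\eqref{S} on $\mathscr V$ if $m>m_1$, and on $\mathscr V_2$ if $m=m_1$, under a bound on
\[
\varrho[v]:=\Big(\frac1\M\,\sup_{s>0}\,s^N\!\int_{|x|>s}v\,dx\Big)^{1/N}.
\]
The constant found there grows like $\varrho^2$, which turns out to be the correct power. However, the formulas of~\cite{BDNS} give a prefactor larger than $\exp(\exp(6^d))$, which diverges as $m\to1$. Whether the bound on $\varrho[v]$ can be removed is asked in~\cite[Section~5.3]{BDNS}. Constants with the optimal dependence on the dimension have since been found for stability in gradient norms~\cite{DEFFL,LW,ZZ}. These norms do not control $\mathcal I$, which involves a second moment, and we know of no sharper version of~\eqref{S}.

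\smallskip\emph{Convention.} The positive constants $c$, $C$ depend only on an upper bound for $p$, and $\asymp$ means equality up to such factors. Any other dependence is shown by a subscript. Since $p\le3$ when $d\ge3$, these constants are \emph{universal} for all $d\ge3$ and all admissible $m$, and also for $d\le2$ and $m\ge2/3$.

\smallskip The quantity $\varrho[v]$ is too rough to give an estimate independent of the dimension. We define $K[v]$ as the smallest $K\ge0$ such that
\begin{equation}\label{K}\tag{K}
\int(a+b\cdot x)_+^{N/2}\,v\,dx\le\int(a+K\,b\cdot x)_+^{N/2}\,\mB\,dx\quad\forall\,(a,b)\in\R\times\R^d.
\end{equation}
This condition involves only the one-dimensional marginals of $v$. It is the counterpart, for Barenblatt profiles, of a sub-Gaussian condition. We shall see that $K[\mB]=1$ and $\varrho[v]/10\le K[v]\le C\sqrt N\,\varrho[v]$, so that $K$ is finite exactly on the class considered in~\cite{BDNS}. Our main result is the following.

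\begin{TheoremIntro}\label{A}
Let $m>m_1$ and $K>1$. The best constant $\Lambda(K)$ in~\eqref{S} on $\{v\in\mathscr V:K[v]\le K\}$ satisfies, for every $\eta\in(0,1)$,
\[
\max\Big\{\gamma\,(K-42)_+^2\,,\,\frac K{2\,(\alpha-1)}\Big\}\le\Lambda(K)\le(\gamma+\eta)\,K^2+C_\eta\,\frac K{\alpha-1}\,.
\]
Hence $\Lambda(K)\asymp K^2+K/(\alpha-1)$, and $\Lambda(K)/(\gamma K^2)\to1$ as $(\alpha-1)\,K\to\infty$, uniformly in $d$ and $m$ for bounded $p$.
\end{TheoremIntro}

Under the hypotheses of~\cite{BDNS}, the answer is as follows.

\begin{TheoremIntro}\label{B}
Let $\varrho\ge C$, with $C$ large enough.
\begin{enumerate}
\item[(i)] If $m>m_1$, the best constant in~\eqref{S} on $\{v\in\mathscr V:\varrho[v]\le\varrho\}$ satisfies
\[
\Lambda\asymp\frac{\varrho^2}{1-m}+\frac\varrho{d\,(m-m_1)}\,.
\]
\item[(ii)] If $m=m_1$, the best constant in~\eqref{S} on $\{v\in\mathscr V_2:\varrho[v]\le\varrho\}$ satisfies
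\[
\Lambda\asymp\varrho^2\Big(1+\frac d{\log\varrho}\Big).
\]
\end{enumerate}
\end{TheoremIntro}

The last result describes what is left without a tail condition. We use the normalized quantities
\[
\I=\frac{\mathcal I[v]}{4\,(n-1)\,\M}\,,\quad\D=\frac{\mathcal I[v]-4\,\mathcal F[v]}{4\,(n-1)\,\M}\,,\quad\D_\sharp=\D\,\Big(1+\frac N{\log(e+1/(N\D))}\Big)\le2N\D\,.
\]

\begin{TheoremIntro}\label{C}
Let $m\ge m_1$.
\begin{enumerate}
\item[(i)] For every $v\in\mathscr V_2$ and every $R>0$,
\[
\I\le C\,\Big(\D_\sharp+R^2\,\D_\sharp^{1/\gamma}+\frac1\M\int_{|x|>R}|x|^2\,v\,dx\Big).
\]
\item[(ii)] Let $\omega$ be a nonincreasing function with $\omega(s)\ge(120/s)^N$. Then~\eqref{S} holds with a finite constant on $\{v\in\mathscr V_2:\int_{|x|>s}v\,dx\le\M\,\omega(s)\ \forall\,s>0\}$ if and only if $\limsup_{s\to\infty}s^N\omega(s)<\infty$.
\end{enumerate}
\end{TheoremIntro}

Part (ii) answers the question of~\cite{BDNS} in the negative. It also shows that a non-constructive statement of that memoir has to be amended: see Section~\ref{Sec:Discussion}.

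Sections~\ref{Sec:Tails} and~\ref{Sec:Flow} contain the tools. In Section~\ref{Sec:Small} we show that the deficit controls the Fisher information outside of a set of small mass. The upper bounds in Theorems~\ref{B} and~\ref{C} follow from a rough estimate on this set. Theorem~\ref{A} needs more, as the set may contain many bumps in many directions. In Section~\ref{Sec:Main} we observe the vector field $x-\frac12\nabla v^{m-1}$, which gives the center of each bump, through a Gaussian noise. The deficit bounds the information contained in this observation, and~\eqref{K} turns it into a bound on the distance of the bumps to the origin. The lower bounds are proved in Section~\ref{Sec:Optimality}.

\section{Two measures of the tails}\label{Sec:Tails}

In this section we put~\eqref{K} in a dual form and compare $K$ with $\varrho$.

\subsection{Notation}
We set $k=N/2>1$, $\nu=n-d=(\alpha-1)\,n$, $q=2/\gamma$ and $Q(x)=1+|x|^2$. Notice that $\max\{d,2\}\le n\le N<2n$ and $\gamma\ge1/p$.

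Given $v\in\mathscr V$, functions on $\R^d$ are regarded as random variables for the probability $\Pb=v\,dx/\M$. The expectation is $\E$, the norms are $\|\cdot\|_j$, and $\|\cdot\|=\|\cdot\|_2$. We write $X(x)=x$ and
\[
\P=v^{m-1}\,,\quad V=\tfrac12\,\nabla\P\,,\quad\xi=X-V\,.
\]
Integrations by parts give $\E V=0$, $\E[X\cdot V]=\frac d{2(n-1)}\,\E\P$ and
\begin{equation}\label{ID}
\I=\|\xi\|^2\,,\quad\D=\|V\|^2+\frac\nu{n-1}\,\E\P-\frac1\gamma\,,\quad0\le\D\le\I\,.
\end{equation}
If $X$ is replaced by $sX$, then $V$ and $\P$ are replaced by $s^{1-\alpha}V$ and $s^{2-\alpha}\P$.

We denote by $Y$ a random vector with law $\mB\,dx/\M$. Then $|Y|^2$ is the quotient of two independent Gamma variables with parameters $d/2$ and $k$, and
\begin{equation}\label{moments}
\|Y\|^2=\frac d{N-2}\,,\quad\E\,Q(Y)=\frac{n-1}{k-1}\,,\quad\E\,Q(Y)^{-1}=\frac kn\,,\quad\|Y\|_{\min\{4,k+1\}}\le C\,\|Y\|\,.
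\end{equation}
For a random vector $Z$ in $\R^d$, the quantities $\varrho[Z]=\sup_ss\,\Pb(|Z|>s)^{1/N}$ and $K[Z]$ are defined through the law of $Z$. An integration of the decreasing rearrangement of $|Z|^2$ shows that, for any event $\Omega$,
\begin{equation}\label{weak}
\|Z\one_\Omega\|^2\le\gamma^{-1}\varrho[Z]^2\,\Pb(\Omega)^\gamma\,.
\end{equation}

\subsection{The directional condition}
By a \emph{density} we mean a random variable $L\ge0$ with $\E L=1$. We write $\ell=\|L\|_{1/\gamma}\ge1$.

\begin{lemma}\label{Lem:K}
Let $\E Z=0$. Then $K[Z]\le K$ if and only if
\begin{equation}\label{dual}
|\E[LZ]|^2\le K^2\,(\ell-1)\quad\mbox{for every density }L\,.
\end{equation}
In particular, $K[\cdot]$ is subadditive. Moreover, with $j=\max\{k,2\}$,
\begin{equation}\label{twobounds}
|\E[LZ]|^2\le\min\big\{4\,\varrho[Z]^2\,\ell\,,\;k\,\|Z\|_j^2\,(\ell^2-1)\big\}\,,
\end{equation}
and $\varrho[Z]/10\le K[Z]\le C\sqrt N\,\varrho[Z]$. Finally, $K[Y]=1$ and $\varrho[Y]\le10$.
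\end{lemma}

\begin{proof}
The density of $Y_1$ is proportional to $(1+y^2)^{-k-1/2}$. The function $\varphi(y)=(a+y)_+^k$ satisfies
\[
(1+a^2)\,\varphi''+a\,\varphi'-k^2\varphi=(1+y^2)\,\varphi''-(2k-1)\,y\,\varphi'\,,
\]
and the right-hand side has zero mean with respect to this density. Hence $F(a)=\E(a+Y_1)_+^k$ solves $(1+a^2)F''+aF'=k^2F$. Since $F\to0$ at $-\infty$ and $F\sim a^k$ at $+\infty$, we obtain
\[
\|(a+b\cdot Y)_+\|_k=\tfrac12\,\big(a+\sqrt{a^2+|b|^2}\big)\,,
\]
and $K[Y]=1$. The exponents $k$ and $1/\gamma$ are conjugate. Therefore $K[Z]\le K$ means that
\[
a+b\cdot\E[LZ]\le\tfrac\ell2\,\big(a+\sqrt{a^2+K^2|b|^2}\big)
\]
for all $a$, $b$ and $L$. This is equivalent to $(1-\ell/2)^2+K^{-2}|\E[LZ]|^2\le\ell^2/4$, which is~\eqref{dual}.

Taking for $L$ the normalized indicator of $\{Z\cdot e>s\}$, $|e|=1$, we find $\Pb(Z\cdot e>s)\le(K/s)^N$. The unit sphere has a $\frac12$-net with at most $5^d\le5^N$ points, so that $\varrho[Z]\le10\,K[Z]$.

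By H\"older's inequality, $\E[L\one_{|Z|>s}]\le\min\{1,\ell\,\varrho[Z]^2s^{-2}\}$. An integration in $s$ gives the first bound in~\eqref{twobounds}. The second one follows from $\E[LZ]=\E[(L-1)Z]$ and from the inequality $\|L\|_r^2\ge1+(r-1)\,\|L-1\|_r^2$, valid for $1<r\le2$ by~\cite{RX}, with $r=j/(j-1)$. We use the first bound if $\ell\ge2$ and the second one if $\ell\le2$. Since $\|Z\|_j\le C\varrho[Z]$, we get $K[Z]^2\le CN\varrho[Z]^2$.
\end{proof}

\begin{lemma}\label{Lem:P}
For all $H>0$, we have $\Pb(\P>H)\le\big(5\,(1+\varrho[v])/H\big)^k$. Hence $\E\P\le C\,(1+\varrho[v])$.
\end{lemma}

\begin{proof}
Let $\varrho=1+\varrho[v]$. The volume of the unit ball is at most $2^n\M$, so that $\Pb(\P>H)\le(\varrho/R)^N+2^nR^dH^{-n}$ for any $R>0$. Take $R^{2n}=\varrho^NH^n$ and use $1+2^n\le5^k$.
\end{proof}

\subsection{Bibliographical comments}
The equivalence in Lemma~\ref{Lem:K} is modelled on the duality of Bobkov and G\"otze~\cite{BG} between sub-Gaussian estimates and bounds of means by relative entropies. Related dualities for R\'enyi divergences can be found in~\cite{BD,EGI}.

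\section{Mass transport and the fast diffusion flow}\label{Sec:Flow}

We first reduce the problem to a class of functions for which all integrations by parts are legitimate. We then collect what we need from mass transport and from the flow.

\subsection{Regular functions}
We say that $v\in\mathscr V$ is \emph{regular} if $\P$ is smooth and if $Q/\P$ and $Q^{j/2-1}\,\nabla^j\P$, $j\ge0$, are bounded. These bounds never enter in the constants.

\begin{lemma}\label{Lem:Approx}
Any $v\in\mathscr V$ is the limit in $\mathrm L^1(Q\,dx)$ of regular functions $v_j$ along which $\I$ and $\D$ converge to their values at $v$, and such that $\varrho[v_j]\le C\,(1+\varrho[v])$. If $v\in\mathscr V_2$, we can take $v_j\in\mathscr V_2$.
\end{lemma}

\begin{proof}
Let $f_j=(\chi_jf)*\phi_j+\mB^{1/(2p)}/j$, where $\chi_j$ is a cut-off at scale $j$ and $\phi_j$ is a mollifier with sufficiently small support. As $d\,(1-1/p)\le2$, H\"older's inequality gives $f\,\nabla\chi_j\to0$ in $\mathrm L^2$. Thus $\nabla f_j\to\nabla f$ in $\mathrm L^2$, and $f_j\to f$ in $\mathrm L^{2p}(Q\,dx)$, hence in $\mathrm L^{p+1}$. Moreover
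\[
\|f_j\|_{\mathrm L^{2p}(|x|>s)}\le\|f\|_{\mathrm L^{2p}(|x|>s-1)}+\|\mB^{1/(2p)}\|_{\mathrm L^{2p}(|x|>s)}\,.
\]
The moments of $f_j^{2p}$ are then adjusted by a multiplication, a translation and a dilation which tend to the identity.
\end{proof}

\subsection{A Sobolev inequality for an arbitrary pressure}

\begin{lemma}\label{Lem:Transport}
Let $v$ be regular and $\kappa=\frac{N-1}{(N-2)(n-1)}$, so that $\kappa\le C/N$. If $\chi\ge0$ is a bounded Lipschitz function such that $\sqrt Q\,\nabla\chi$ is bounded, then
\begin{equation}\label{Sob}
\|\chi\|_q^2\le\gamma\,\E\Big[|\chi V-\kappa\,\P\,\nabla\chi|^2+\frac\nu{n-1}\,\P\chi^2\Big].
\end{equation}
Moreover, if $T$ is the Brenier map from $v$ to $\mB$, then
\begin{equation}\label{Brenier}
\|V-T\|^2+(\alpha-1)\,\big\|\sqrt\P-\sqrt{Q(T)}\big\|^2\le\D\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\inf\chi>0$ and $\|\chi\|_q=1$. Let $T$ be the Brenier map from $\chi^qv$ to $\mB$ and $s=(Q(T)/\P)^{1/2}$. Almost everywhere $\det\nabla T=\chi^qs^{2n}$. Since $d+2\nu=n+\nu=N$, the arithmetic-geometric inequality gives
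\[
N\,\chi^{q/N}s^2\le\dv T+2\,\nu\,s\,.
\]
We multiply by $\P\,\chi^{1+q/2}/(2(n-1))$, observe that $q/N+1+q/2=q$, and take expectations. The pointwise divergence of $T$ is bounded by the distributional one, so that we can integrate by parts. A cut-off at scale $R$ produces an error $O(\E[\chi^{q/2}|T|\,|X|\,\one_{|X|>R}])$, which tends to $0$. By~\eqref{moments}, we get
\begin{equation}\label{CNV}
\frac1\gamma\le\E\Big[\chi^{q/2}\Big(T\cdot(\chi V-\kappa\,\P\,\nabla\chi)+\frac\nu{n-1}\,\chi\sqrt{\P\,Q(T)}\Big)\Big].
\end{equation}
We also have $\E[\chi^q(|T|^2+\frac\nu{n-1}Q(T))]=1/\gamma$, and~\eqref{Sob} follows from the Cauchy-Schwarz inequality. For~\eqref{Brenier}, replace $\alpha-1$ by the larger number $\nu/(n-1)$, expand the squares, and use~\eqref{ID} and~\eqref{CNV} with $\chi=1$.
\end{proof}

Let $\mathrm W_2$ be the Wasserstein distance. By~\eqref{Brenier},~\eqref{moments} and~\eqref{weak}, for any event $\Omega$,
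\begin{gather}
\sqrt\I\le\mathrm W_2(X,Y)+\sqrt\D\,,\qquad\big|\,\|V\|-\|Y\|\,\big|\le\sqrt\D\,,\label{T1}\\
\|V\one_\Omega\|\le\sqrt\D+C\min\big\{\Pb(\Omega)^{\gamma/2},\,\Pb(\Omega)^c\,\|Y\|\big\}\,.\label{T2}
\end{gather}
By Lemma~\ref{Lem:Approx},~\eqref{T1} holds on the whole of $\mathscr V$.

\subsection{The flow}
Let $v_t$ solve the fast diffusion equation in self-similar variables,
\[
\partial_tv=\tfrac1{n-1}\,\Delta v^m+2\,\dv(x\,v)=2\,\dv(v\,\xi)\,,
\]
with a regular initial datum $v_0$. Existence, uniqueness and comparison are proved in~\cite{HP}. The solution remains regular, locally uniformly in $t\ge0$. Indeed, $\P/Q$ is bounded from above and from below by comparison with the solutions whose pressure is $a(t)+b(t)\,|x|^2$. The equation is invariant under $\P\mapsto R^{-2}\P(t,R\,x)$, and the bounds on the derivatives follow from local parabolic estimates on annuli. A direct computation gives
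\[
(\partial_t-2\,\xi\cdot\nabla)\,\xi=-2\,\xi+\frac1{(n-1)\,v}\,\dv\Big(v^m\big(\nabla\xi-\tfrac1n\,(\dv\xi)\,\mathrm{Id}\big)\Big).
\]
Together with $\frac d{dt}\mathcal F=-\mathcal I$, this yields the \emph{carr\'e du champ} identity
\begin{equation}\label{BE}
\frac{d\,\I}{dt}+4\,\I=\frac{d\,\D}{dt}=-\frac2{n-1}\,\E\Big[\P\Big(|\nabla\xi|^2-\frac{(\dv\xi)^2}n\Big)\Big]\le-\frac{2\,(\alpha-1)}{n-1}\,\E\big[\P\,|\nabla\xi|^2\big]\,.
\end{equation}
Here $|\nabla\xi|$ is the Hilbert-Schmidt norm, and the boundary terms on $\{|x|=R\}$ are $O(R^{2-N})$. Hence $\D$ is nonincreasing, $\I$ decays at least like $e^{-4t}$, and $v_t\to\mB$ in $\mathrm L^1$ by the Csisz\'ar-Kullback inequality.

\begin{lemma}\label{Lem:Flow}
Let $m>m_1$, and let $\I$, $\D$ be computed at $v_0$. There are $t\in[0,1]$ and two random vectors $X_0$, $X_\infty$ on $(\R^d,v_t\,dx/\M)$, with laws $v_0\,dx/\M$ and $\mB\,dx/\M$, such that
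\[
\|X_0-X_\infty-e^{2t}\xi_t\|^2\le C\sqrt{\I\,\D}\,,\quad\E\big[\P_t\,|\nabla\xi_t|^2\big]\le\frac{C\,N\,\D}{\alpha-1}\,,\quad\varrho[v_t]\le C\,(1+\varrho[v_0])\,.
\]
\end{lemma}

\begin{proof}
Let $X_0$ have the law $v_0\,dx/\M$ and solve $\dot X_t=-2\,\xi_t(X_t)$. The flow map is a diffeomorphism, and $X_t$ has the law $v_t\,dx/\M$. The vectors $Z_t=e^{2t}\xi_t(X_t)$ satisfy $\|Z_t\|^2\le\I$. Thus $X_t$ converges in $\mathrm L^2$ to some $X_\infty$ distributed like $Y$, and $\Xi=X_0-X_\infty$ is the average of $Z_t$ with respect to $2\,e^{-2t}dt$. By~\eqref{T1}, $\|\Xi\|\ge\sqrt\I-\sqrt\D$, so that
\[
\int_0^\infty\|Z_t-\Xi\|^2\,2\,e^{-2t}\,dt\le\I-\|\Xi\|^2\le2\sqrt{\I\,\D}\,.
\]
With~\eqref{BE} and Markov's inequality, this gives the first two bounds at some common $t\in[0,1]$.

For the last one, let $\psi=(1-R/|x|)_+^{2n}$. Then $x\cdot\nabla\psi\ge0$ and $\Delta\psi\le6\,n^2\psi^m|x|^{-2}$. Since $\int_{|x|>R}|x|^{-2n}dx\le2^n\M\,R^{-N}$, H\"older's inequality gives $\frac d{dt}\big(\E\,\psi(X_t)\big)^{1/n}\le24\,R^{-\alpha}$. As $\psi\ge4^{-n}$ for $|x|\ge2R$, we obtain $\Pb(|X_t|>2R)^{1/n}\le4\,(\varrho[v_0]^\alpha+24)\,R^{-\alpha}$ for $t\le1$.
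\end{proof}

\subsection{Bibliographical comments}
Lemma~\ref{Lem:Transport} adapts the method of Cordero-Erausquin, Nazaret and Villani~\cite{CNV}. Its form is suggested by the lifting to Sobolev's inequality in dimension $N$ of~\cite[Section~6.10]{BGL}. Identity~\eqref{BE} is classical: see~\cite{CT} and~\cite[Section~2.3]{BDNS}. The bound on $\varrho[v_t]$ is the argument of Herrero and Pierre~\cite{HP}, with a test function chosen to make the constant uniform.

\section{Stability outside of a small set}\label{Sec:Small}

This section is devoted to an estimate which requires no tail condition and is uniform up to the critical exponent.

\subsection{Statement and proof}

\begin{proposition}\label{Prop:Small}
If $v$ is regular and $N\D\le c$, there are $\lambda>0$, $y\in\R^d$ and $\Omega\subset\R^d$ such that
\[
\Pb(\Omega)^\gamma\le C\,\D_\sharp\quad\mbox{and}\quad\big\|(V-\lambda\,(X-y))\,\one_{\Omega^c}\big\|^2\le C\,\D\,.
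\]
\end{proposition}

\begin{proof}
We denote by $\av\cdot$ the average with respect to $\mB\,dx/\M$, and set $\theta=2p-2=4/(n-2)$, so that $\theta\asymp1/N$. With $g=Q^{1-n/2}$ and $\mathsf e(h)=(n-2)^{-2}\av{Q^2|\nabla h|^2}$, let
\[
\mathsf A(h)=\frac{\int|\nabla(g\,h)|^2\,dx}{(n-2)^2\M}=\mathsf e(h)+\Big\langle\Big(p-\frac{\nu\,Q}{n-2}\Big)h^2\Big\rangle\,,\quad\mathsf B(h)=\frac\nu{n-1}\,\av{Q\,h^{p+1}}\,.
\]
If $a=s^{2-2\alpha}$ and $b=s^{2-\alpha}$ for some $s>0$, the inequality of~\cite{DD}, applied to a dilate of $g\,h$, reads
\begin{equation}\label{GNS}
\gamma\,\big(a\,\mathsf A(h)+b\,\mathsf B(h)\big)\ge\av{h^{2p}}^\gamma\quad\forall\,h\ge0\,.
\end{equation}
Three small constants $\eps_1$, $\tau$, $\eps_2$ will be chosen, in this order. We say that $m$ is \emph{near critical} if $\nu\le\eps_1n$. Since $\nu\ge n/p$ for $d\le2$, we may assume that this implies $d\ge3$ and $\nu\le d$. In Steps 1 to 5, the constants of the near critical case do not depend on $\eps_1$. In the other case they may.

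\step1{An identity}
Let $\mathfrak B$ be the set of the translates of $\mB$, together with their mass preserving dilates if $m$ is near critical. Let
\[
\mathsf h=\mathsf h(v)=1-\frac1\M\,\max_{B\in\mathfrak B}\int v^{\frac1{2p}}\,B^{1-\frac1{2p}}\,dx\,.
\]
The maximum is achieved, as the integral tends to $0$ when the parameters degenerate. The function $\mathsf h$ is continuous on $\mathrm L^1$ and $\mathsf h(\mB)=0$. Until Step 6 we assume that $\mathsf h\le\eps_2$ and $\D\le\eps_2$.

The change of variables which maps a maximizer to $\mB$ maps $v$ to $\mB\,(1+r)^{2p}$, where $r>-1$. The functions $r$ and $\sqrt Q\,\nabla r$ are bounded. We have $\D=a\,\mathsf A(1+r)+b\,\mathsf B(1+r)-1/\gamma$, with $a$, $b$ as in~\eqref{GNS}, and $a=b=1$ unless $m$ is near critical.

Let $\mathcal Z$ be the span of $1$ and the $x_i/Q$, and also of $1/Q$ if $m$ is near critical. Let $\Pi$ be the orthogonal projection on $\mathcal Z$ in $\mathrm L^2(\mB\,dx)$. By maximality, $r$ is orthogonal to the elements of $\mathcal Z$ with zero average, so that $\Pi r=\av r=-\mathsf h$. From $\av{(1+r)^{2p}}=1$, we get
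\begin{equation}\label{h}
2p\,\mathsf h=\av{(1+r)^{2p}-1-2p\,r}\asymp\av{r^2+|r|^{2p}}\,.
\end{equation}
Let $\D_\star=a\,\mathsf A(1)+b\,\mathsf B(1)-1/\gamma\ge0$ and
\begin{gather*}
\bar a=1+\gamma\,\D_\star=\frac{d\,a+2\,\nu\,b}N\,,\qquad W=\frac{(b-a)\,\nu}{n-2}\Big(Q-\frac nk\Big),\\
\Psi_1(r)=(1+r)^{2p}-1-2p\,r-p\,r^2\,,\qquad\Psi_2(r)=\frac{(1+r)^{p+1}-1-(p+1)\,r}{n-1}-\frac{r^2}{n-2}\,.
\end{gather*}
Since $p\,a+\frac{(b-a)\nu}{n-2}\,Q=W+p\,\bar a$ and $p\,\av{2r+r^2}=-\av{\Psi_1(r)}$, an expansion gives
\begin{equation}\label{Identity}
\D=\D_\star+a\,\mathsf e(r)+b\,\nu\,\av{Q\,\Psi_2(r)}-\bar a\,\av{\Psi_1(r)}+\av{W\,(2r+r^2)}\,.
\end{equation}

\step2{The spectral gap}
Let $\mathsf n(h)=\mathsf e(h)+\theta\,\av{Q\,h^2}$ and, with $\varphi=Q\,h$,
\[
\mathsf q(h)=\mathsf e(h)+\frac{2\,\nu\,\av{Q\,h^2}}{(n-2)^2}-p\,\theta\,\av{h^2}=\frac{\av{|\nabla\varphi|^2}-2n\,\av{\varphi^2/Q}}{(n-2)^2}\,.
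\]
The spectrum of the form $\av{|\nabla\varphi|^2}$ with respect to $\av{\varphi^2/Q}$ is known: see~\cite{DM} and~\cite[Proposition~1.16]{BDNS}. The functions $1$, $x_i$ and $Q-n/k$ have the eigenvalues $0$, $2n$ and $2n\alpha$. The harmonic quadratic polynomials have the eigenvalue $4n$. The other eigenfunctions are polynomials of degree $j\in[3,k+1]$, with eigenvalues at least $j\,(N+2-j)\ge9n/4$. The essential spectrum starts at $(k+1)^2\ge2n+(n/2-1)^2$.

We can therefore write $h=\frac nk\av h/Q+h_1+h_2$ with $h_1\in\mathcal Z$ and $\mathsf q(h)\ge c\,\theta\,\av{Q\,h_2^2}-C\,\theta\,\av h^2$. The eigenvalue $2n\alpha$ is counted in $h_1$ if $m$ is near critical, and in $h_2$ otherwise. It follows that $\mathsf q(h)\ge c\,\theta\,\av{h^2}-C\,\theta\,\av{(\Pi h)^2}$. If $m$ is near critical, Hardy's inequality for $g\,h$ gives
\begin{equation}\label{Hardy}
\av{Q\,h^2}\le C\,\mathsf A(h)\le C\,\big(\mathsf e(h)+\av{h^2}\big)\,.
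\end{equation}
Otherwise $\nu\ge\eps_1n$. In both cases $\mathsf n(h)\le C\,(\mathsf q(h)+p\,\theta\,\av{h^2})$, and we conclude that
\begin{equation}\label{Gap}
\mathsf q(h)\ge c\,\mathsf n(h)-C\,\theta\,\av{(\Pi h)^2}\,.
\end{equation}

\step3{Truncation}
Let $r_\pm=\max\{\pm r-\tau,0\}$ and $r_0=r-r_++r_-$. Then $|r_0|\le\tau$ and $\mathsf e(r)=\mathsf e(r_0)+\mathsf e(r_+)+\mathsf e(r_-)$. We set $M=\av{r_+^{2p}}$ and
\begin{equation}\label{G}
G=a\,\mathsf A(r_+)+b\,\mathsf B(r_+)=a\,\mathsf e(r_+)+b\,\nu\,\Big\langle Q\Big(\frac{r_+^{p+1}}{n-1}-\frac{r_+^2}{n-2}\Big)\Big\rangle+\av{(W+p\,\bar a)\,r_+^2}\,.
\end{equation}
The derivative $\Psi_2'(r)=\frac2{n-2}\big((1+r)^p-1-r\big)$ is negative for $r<0$, and at least $\frac2{n-2}(r_+^p-r_+)$ for $r>\tau$. Hence
\begin{equation}\label{Psi2}
\Psi_2(r)-\Big(\frac{r_+^{p+1}}{n-1}-\frac{r_+^2}{n-2}\Big)\ge\Psi_2(r_0)\ge(1-C\tau)\,\frac{2\,r_0^2}{(n-2)^2}\,.
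\end{equation}
We claim that, with $H=3\,\tau^{-2}e^{C/\tau}$,
\begin{equation}\label{Psi1}
\Psi_1(r)+\Big(p+\frac\theta\tau\Big)r_+^2\le(1+C\tau)\,p\,\theta\,(r_0-r_-)^2+H^\theta\,r_+^{2p}\,.
\end{equation}
Indeed, $\Psi_1''(r)=2p\,((1+\theta)(1+r)^\theta-1)$, so that $\Psi_1(r)\le(1+C\tau)\,p\,\theta\,r^2$ for $r\le2\tau$. This proves~\eqref{Psi1} if $r_+=0$. It also proves it if $0<r_+\le\tau^2$, because then $r_0=\tau$, while $(p-1+\theta/\tau)\,r_+^2$ and $r_+^2-r_+^{2p}\le\theta\,r_+^2\log(1/r_+)$ are both $O(\theta\,\tau^3)$. If $r_+>\tau^2$, Taylor's formula at $\tau$ bounds the left-hand side by
\[
\Psi_1(\tau)+r_+^2\,\big(C\,\theta/\tau+p\,(1+\theta)(1+r)^\theta\big)\le\Psi_1(\tau)+e^{C\theta/\tau}(1+r)^\theta\,r_+^2\,,
\]
and $1+r\le3\,\tau^{-2}r_+$. The claim follows.

For $v=\mB$, an integration by parts turns~\eqref{Sob} into $\av{\chi^q}^{2/q}\le\av{\chi^2}+C\,\mathsf e(\chi)$. The set $\{r_->0\}$ has measure $w\le C\,\mathsf h/\tau^2$. By H\"older's inequality, $(w^{-2/N}-1)\,\av{r_-^2}\le C\,\mathsf e(r_-)$. Since $w^{-2/N}-1\ge\frac2N\log\frac1w$, we have for $\eps_2$ small
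\begin{equation}\label{rminus}
\theta\,\av{r_-^2}\le\tau^2\,\mathsf e(r_-)\,.
\end{equation}

\step4{The dilation}
Assume that $m$ is near critical and $\nu>0$. In all other cases, $a=1$, $W=0$ and $\D_\star=0$. We have $|W|\le C\,\bar a\,Q$, and $\av{Q\,|r|}\le C\,\av{|r|^{2p}}^{1/(2p)}$ because the exponent conjugate to $2p$ is at most $\min\{2,4k/5\}$. By convexity of $\mathsf A$ and $\mathsf B$,
\[
\D\ge\D_\star+2\,\av{(W+p\,\bar a)\,r}\ge\D_\star-C\,(1+\D_\star)\,\mathsf h^{1/(2p)}\,.
\]
Thus $\D_\star\le\eps_1$ if $\eps_2$ is small. From the expression of $\bar a$ we get $a\le C$ and $b\le N/\nu$. Since $a=b^{-2\nu/d}$, we deduce successively that
\begin{equation}\label{ab}
a\ge1-C\sqrt{\eps_1}\quad\mbox{and}\quad\frac\nu n\,\max\{a,b\}\le C\sqrt{\eps_1}\,.
\end{equation}
The refined arithmetic-geometric inequality of~\cite{CaF} gives $\gamma\,\D_\star\ge\frac{d\,\nu\,(a-b)^2}{N^2\max\{a,b\}}$. By~\eqref{moments}, $\av{(Q-n/k)^2/Q}=\frac d{2k(k-1)}$. Hence $\av{W^2/Q}\le C\sqrt{\eps_1}\,\theta\,\D_\star$. We now use $|2r+r^2-r_+^2|\le3\,|r|$, the Cauchy-Schwarz inequality,~\eqref{Hardy} for $r_\pm$, and~\eqref{rminus}. This yields
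\begin{equation}\label{W}
\big|\av{W\,(2r+r^2-r_+^2)}\big|\le C\,\eps_1^{1/4}\,\big(\D_\star+\mathsf n(r_0)+\mathsf e(r_-)+\theta\,G\big)\,.
\end{equation}

\step5{The local estimate}
Let $\eps'=\eps_1^{1/4}$ if $m$ is near critical, and $\eps'=0$ otherwise. We insert~\eqref{G}--\eqref{W} in~\eqref{Identity}, and use
\[
(r_0-r_-)^2\le(1+\tau)\,r_0^2+2\,r_-^2/\tau\,,\qquad\av{\Psi_1(r)+p\,r_+^2}\le2p\,\mathsf h\,.
\]
If $m$ is near critical we drop the nonnegative term $b\,\nu\,\av{Q\,\Psi_2(r_0)}$, as the corresponding term of $\mathsf q(r_0)$ is at most $C\eps_1\mathsf n(r_0)$. The result is
\begin{multline*}
\D\ge(1-2p\,\mathsf h-C\eps')\,\D_\star+(1-C\eps'\theta)\,G-H^\theta M+\frac\theta\tau\,\av{r_+^2}\\
+\mathsf q(r_0)+\mathsf e(r_-)-C\,(\tau+\eps')\,\big(\mathsf n(r_0)+\mathsf e(r_-)\big)\,.
\end{multline*}
For $\eps_1$ small, $(1-C\eps'\theta)\,G\ge\gamma\,G\ge M^\gamma$ by~\eqref{GNS}. For $\eps_2$ small, $H^\theta M\le M^{1-1/N}$ because $M\le C\,\mathsf h$ and $\theta N\le C$. We apply~\eqref{Gap} to $r_0$, with $\av{(\Pi r_0)^2}\le3\,(\mathsf h^2+\av{r_+^2}+\av{r_-^2})$. If $\eps_1$ and then $\tau$ are small enough, we get
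\[
\D\ge c\,\Sigma-C\,\theta\,\mathsf h^2\,,\quad\mbox{where}\quad\Sigma=\mathsf n(r_0)+\mathsf e(r_-)+\theta\,\av{r_+^2}+M^\gamma\,(1-M^{1/N})\,.
\]
By~\eqref{h} and~\eqref{rminus}, $\theta\,\mathsf h\le C\,\Sigma$. For $\eps_2$ small, it follows that
\begin{equation}\label{Local}
\Sigma\le C\,\D\quad\mbox{and}\quad\mathsf h\le C\,N\,\D\,.
\end{equation}
We fix $\eps_2$ so that this also holds with $\tau/2$ in place of $\tau$.

\step6{Conclusion}
Assume only that $N\D\le c$, with $c$ small, and let $v_t$ be the solution with initial datum $v$. Its deficit is at most $\D$. By~\eqref{Local}, the continuous function $t\mapsto\mathsf h(v_t)$ takes no value in $(\eps_2/2,\eps_2]$. It tends to $0$ as $t\to\infty$. Hence $\mathsf h(v)\le\eps_2$, and~\eqref{Local} holds for $v$.

Let $\Omega=\{r>\tau\}$. Then $\Pb(\Omega)=\av{(1+r)^{2p}\one_\Omega}\le C\,M$, where $M$ is now computed at the level $\tau/2$. We have
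\[
M^\gamma\le\frac{C\,\D}{1-M^{1/N}}\le C\,\D\,\Big(1+\frac N{\log(1/M)}\Big).
\]
This first gives $M\le CN\D\le\sqrt{N\D}$, and then $M^\gamma\le C\,\D_\sharp$. Finally, in the new variables and with $u=1+r$,
\[
v\,|V-x|^2=\mB\,\Big|(u-u^p)\,x-\frac{Q\,\nabla r}{n-2}\Big|^2\,,
\]
and $|u-u^p|\le C\,\theta\,|r_0|$ on $\Omega^c$. Hence $\|(V-X)\one_{\Omega^c}\|^2\le C\,\Sigma$. Going back to the original variables multiplies this quantity by $a\le C$, and turns $V-X$ into $V-\lambda\,(X-y)$.
\end{proof}

\subsection{Consequences}
The point $y$ is eliminated as follows. If $\E Z=0$ and $\Pb(\Omega)\le1/2$, then $\E[Z\one_{\Omega^c}]=-\E[Z\one_\Omega]$, so that
\begin{equation}\label{center}
\|Z\one_{\Omega^c}\|\le\|(Z-z)\one_{\Omega^c}\|+\sqrt{2\,\Pb(\Omega)}\;\|Z\one_\Omega\|\quad\forall\,z\in\R^d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}~(i)]
By Lemma~\ref{Lem:Approx} we may assume that $v$ is regular. Since $\|X\|=\|Y\|$, we read from~\eqref{T1} that
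\begin{equation}\label{trivial}
\sqrt\I\le2\,\|Y\|+\sqrt\D\le C+\sqrt\D\,.
\end{equation}
This settles the case $N\D\ge c$. Otherwise we apply Proposition~\ref{Prop:Small} and set $Z=V-\lambda X$. By~\eqref{center} and~\eqref{T2}, $\|Z\|\le\max\{1,\lambda\}\,E$ with $E=C\,(\sqrt{\D_\sharp}+\|X\one_\Omega\|)$. By~\eqref{T1}, $|1-\lambda|\,\|Y\|\le\|Z\|+\sqrt\D$. If $\lambda\le2$, then $\sqrt\I\le\|Z\|+|1-\lambda|\,\|Y\|\le4E+\sqrt\D$. If $\lambda>2$, then $\|Y\|\le2E+\sqrt\D$ and we use~\eqref{trivial}. In both cases $\I\le C\,E^2$, and $\|X\one_\Omega\|^2\le R^2\,\Pb(\Omega)+\|X\one_{|X|>R}\|^2$.
\end{proof}

In the subcritical range, the scale $\lambda$ can be eliminated without prescribing the second moment.

\begin{corollary}\label{Cor:Small}
Let $m>m_1$ and $\eps\in(0,1)$. For any regular $v$, there is a set $\Omega$ such that
\[
\Pb(\Omega)^\gamma\le C_\eps\,N\,\D\quad\mbox{and}\quad\|\xi\one_{\Omega^c}\|^2\le C\,\frac{1+\varrho[v]}{\alpha-1}\,\D+\eps\,\I\,.
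\]
\end{corollary}

\begin{proof}
If $N\D\ge c_\eps$, take $\Omega=\R^d$. Otherwise we use Proposition~\ref{Prop:Small}. Let $S=(1+\varrho[v])/(\alpha-1)$ and $\delta=c\sqrt\eps$. Since $\|Y\|^2\ge1/N$, by~\eqref{T1} and~\eqref{T2} we can choose $c_\eps$ so that
\[
\|V\|\asymp\|Y\|\,,\quad\sqrt\D\le\delta\,\|V\|\,,\quad\|V\one_\Omega\|\le\delta\,\|V\|\,,\quad2\,\Pb(\Omega)\le\delta^2\,.
\]
By~\eqref{Brenier} and Lemma~\ref{Lem:P}, $|\E\P-\E\,Q(Y)|\le C\sqrt{S\,\D}$. As $\E[X\cdot V]=\|Y\|^2\,\E\P/\E\,Q(Y)$, we deduce from~\eqref{T1} that $|\E[\xi\cdot V]|\le C\,\|V\|\sqrt{S\,\D}$.

Let $\mu=1/\lambda-1$, $w=|\mu|\,\|V\|$ and $Z=X-V/\lambda=\xi-\mu V$. Then $\|Z\|\le\sqrt\I+w$ and $\|(Z-y)\one_{\Omega^c}\|\le C\,(1+|\mu|)\sqrt\D$. By~\eqref{center},
\[
\|Z\one_{\Omega^c}\|\le C\sqrt\D+C\,\delta\,(\sqrt\I+w)\,.
\]
From $\mu\,\|V\|^2=\E[\xi\cdot V]-\E[Z\cdot V]$ we get $w\le C\sqrt{S\,\D}+\|Z\one_{\Omega^c}\|+\delta\,\|Z\|$. For $\delta$ small, these two estimates give $\|\xi\one_{\Omega^c}\|\le\|Z\one_{\Omega^c}\|+w\le C\,(\sqrt{S\,\D}+\delta\sqrt\I)$.
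\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{B}]
Let $\varrho[v]\le\varrho$ with $\varrho\ge2$. For (i), we may assume that $v$ is regular and take $\eps=1/2$ in Corollary~\ref{Cor:Small}. By~\eqref{weak} and~\eqref{T2}, $\|\xi\one_\Omega\|^2\le C\,\varrho^2N\D$, and the bound follows.

For (ii), take $R=\varrho\,\D_\sharp^{-1/(N-2)}$ in Theorem~\ref{C}~(i). By~\eqref{weak}, $\I\le C\,\varrho^2\,\D_\sharp$. If $N\D\le1/\varrho$, then $\D_\sharp\le\D\,(1+N/\log\varrho)$. Otherwise $\I\le C\,\varrho\,N\D$ by~\eqref{trivial}. In both cases,
\begin{equation}\label{matched}
\I\le C\,\varrho^2\,\Big(1+\frac N{\log\varrho}\Big)\,\D\,.
\end{equation}
This holds on $\mathscr V_2$ for all $m\ge m_1$, and $N=d$ if $m=m_1$.
\end{proof}

\subsection{Bibliographical comments}
The reduction of a stability estimate to a spectral gap goes back to Bianchi and Egnell~\cite{BE}; see~\cite{CF,Ng} for the present family of inequalities. Steps 3, 5 and 6 follow the strategy of Dolbeault, Esteban, Figalli, Frank and Loss~\cite{DEFFL}. They cut the perturbation according to its size, and reach the local regime by a continuous deformation which decreases the deficit. Their deformation is built on rearrangements, while ours is the fast diffusion flow.

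\section{A dimension-free estimate}\label{Sec:Main}

In this section we prove the upper bound in Theorem~\ref{A}. The key point is that the same quantity appears in~\eqref{dual} and in the left-hand side of~\eqref{Sob}. We also need a consequence of the identity of Guo, Shamai and Verd\'u~\cite{GSV}. If $Z\in\mathrm L^2$ and $U=Z+\sigma\,\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector, then the mutual information $J$ of $Z$ and $U$ satisfies
\begin{equation}\label{MMSE}
\|Z-\E[Z|U]\|^2\le2\,\sigma^2J\,.
\end{equation}
Indeed, the derivative of $2J$ with respect to $\sigma^{-2}$ is the left-hand side, which is nonincreasing in $\sigma^{-2}$.

\subsection{Proof of the upper bound in Theorem~\ref{A}}
Let $K[v]\le K$ and $S=K/(\alpha-1)$. We fix a small $\eps>0$, then a small $\delta=\delta(\eps)$, and then a large $\Gamma=\Gamma(\eps)\ge\eps^{-2}$. There is nothing to prove unless
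\begin{equation}\label{Hyp}
\I>(\gamma K^2+\Gamma S)\,\D\,.
\end{equation}
We show that~\eqref{Hyp} implies
\begin{equation}\label{Goal}
(1-C\eps)\,\I\le(\gamma+C\eps)\,(K+1)^2\,\D\,.
\end{equation}
With $\eps=c\,\eta$, this proves the result.

\step1{Reduction}
It is enough to prove~\eqref{Goal} for a sufficiently close regular approximation $v_0$ of $v$, given by Lemma~\ref{Lem:Approx}. From now on $\I$ and $\D$ refer to $v_0$. They satisfy~\eqref{Hyp}, and $\D>0$ by the upper bound in Theorem~\ref{B}~(i). Let $t$, $X_0$, $X_\infty$ be given by Lemma~\ref{Lem:Flow}. The symbols $\Pb$, $X$, $\P$, $V$, $\xi$ now refer to $v_t$. Its deficit and Fisher information are at most $\D$ and $\I$, and $\varrho[v_t]\le CK$.

Let $\tilde X$ be the image of $X_0$ by the Brenier map from $v_0$ to $v$. We may assume that $\|\tilde X-X_0\|\le\eps\sqrt\I$. By Lemma~\ref{Lem:K},~\eqref{T1} and Lemma~\ref{Lem:Flow}, the centered vector $\Xi=\tilde X-X_\infty$ satisfies
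\begin{equation}\label{Xi}
K[\Xi]\le K+1\,,\quad\|\Xi\|\ge(1-2\eps)\sqrt\I\,,\quad\|\Xi-e^{2t}\xi\|^2\le C\eps\,\I\,.
\end{equation}

\step2{Two thresholds}
Let $\beta=\D^{-1/(k-1)}$, so that $\D^{1/\gamma}=\D/\beta=\beta^{-k}$, and
\[
\sigma^2=\frac{\delta\,\beta\,\I}{N\,\D}\,.
\]
The set $\Omega$ of Corollary~\ref{Cor:Small} satisfies $\Pb(\Omega)\le C_\eps N\D/\beta$, because $N^{1/\gamma}\le CN$. For $\delta$ small and $\Gamma$ large, we obtain
\begin{equation}\label{near}
\E\min\{|\xi|^2,4\sigma^2\}\le C\,S\,\D+\eps\,\I+C_\eps\,\delta\,\I\le3\,\eps\,\I\,.
\end{equation}
In particular, $w=\Pb(|\xi|>\sigma)$ satisfies $w\le N\D/(\delta\beta)$, so that
\begin{equation}\label{w}
N\sigma^2\,w^{1/k}\le C\,\delta^\gamma\,\I/\D\,.
\end{equation}
By Lemma~\ref{Lem:P}, there is $H\le C_\eps K\beta$ such that $F=\{\P>H\}$ satisfies $\Pb(F)^\gamma\le\eps\,\D$. From~\eqref{T2},~\eqref{weak} and~\eqref{Hyp}, we get
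\begin{equation}\label{F}
\|V\one_F\|^2\le C\,\D\,,\qquad\|\xi\one_F\|^2\le C\,(1+\eps K^2)\,\D\le C\eps\,\I\,.
\end{equation}

\step3{The observation}
With $\psi(s)=\min\{s_+,1\}$, let
\[
\phi=\frac\pi2\;\psi\Big(\frac{|\xi|}\sigma-1\Big)\,\psi\Big(1-\eps\log\frac\P H\Big).
\]
This Lipschitz function has compact support. It vanishes if $|\xi|\le\sigma$ or $\P\ge e^{1/\eps}H$, and is equal to $\pi/2$ if $|\xi|\ge2\sigma$ and $\P\le H$. We define a random variable $U$ with values in $\R^d\cup\{*\}$ as follows. Given $X$, we set $U=*$ with probability $\cos^2\phi$, and $U=\xi+\sigma\,\mathcal N$ otherwise. If $\mathcal G$ is the density of $\sigma\,\mathcal N$, let
\[
\chi_*=\cos\phi\,,\qquad\chi_u=\sin\phi\;\mathcal G(u-\xi)^{1/2}\quad\forall\,u\in\R^d.
\]
Below, $du$ is Lebesgue's measure plus a unit mass at $*$. We have
\[
\int\chi_u^2\,du=1\,,\quad\int\chi_u\nabla\chi_u\,du=0\,,\quad\int|\nabla\chi_u|^2\,du=|\nabla\phi|^2+\frac{\sin^2\phi}{4\,\sigma^2}\,|\nabla\xi|^2\,.
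\]
Given $U=u$, the law of $X$ has the density $L_u=\chi_u^2/\E\chi_u^2$ with respect to $\Pb$. Let $\ell_u=\|L_u\|_{1/\gamma}$ and
\[
\mathscr C=\E[\ell_U-1]=\int\|\chi_u\|_q^2\,du-1\,.
\]
We apply~\eqref{Sob} to each $\chi_u$ and integrate in $u$. The cross terms cancel. By~\eqref{ID},
\[
\mathscr C\le\gamma\,\D+\frac C{N^2}\,\E\Big[\P^2\!\int|\nabla\chi_u|^2du\Big]\le\gamma\,\D+\frac{C\,e^{1/\eps}H}{N^2\sigma^2}\,\E\big[\P\,|\nabla\xi|^2\big]+C\eps^2\,\|V\one_F\|^2\,.
\]
By Lemma~\ref{Lem:Flow}, the middle term is at most $C_\eps S\,\D^2/(\delta\,\I)\le C_\eps\D/(\delta\,\Gamma)$. For $\Gamma$ large,~\eqref{F} gives
\begin{equation}\label{Info}
\mathscr C\le(\gamma+C\eps)\,\D\,.
\end{equation}

\step4{The observation determines $\xi$}
Let $w_0=\Pb(U\ne*)$. If $w_0>0$, let $J$ be the mutual information of $X$ and $U$, or equivalently of $\xi$ and $U$, given $U\ne*$. Under this condition the law of $X$ is carried by $\{|\xi|>\sigma\}$, so that its Boltzmann entropy relative to $\Pb$ is at least $\log(1/w)$. By the chain rule, the conditional average over $u$ of $\E[L_u\log L_u]$ is at least $J+\log(1/w)$. By Jensen's inequality, $\log\ell_u\ge\frac1k\,\E[L_u\log L_u]$. Since $\ell_*\ge1$, a second use of Jensen's inequality gives
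\[
\mathscr C\ge w_0\,\big(w^{-1/k}e^{J/k}-1\big)\ge w_0\,w^{-1/k}J/k\,.
\]
Together with~\eqref{MMSE},~\eqref{w} and~\eqref{Info}, this shows that
\[
\big\|(\xi-\E[\xi|U])\,\one_{U\ne*}\big\|^2\le2\,\sigma^2w_0\,J\le N\sigma^2w^{1/k}\,\mathscr C\le C\,\delta^\gamma\,\I\le\eps\,\I
\]
for $\delta$ small. If $U=*$, then $|\xi|<2\sigma$ or $\P>H$. Thus $\|\xi\one_{U=*}\|^2\le C\eps\,\I$ by~\eqref{near} and~\eqref{F}. Altogether $\|\xi-\E[\xi|U]\|^2\le C\eps\,\I$, and $\|\Xi-\E[\Xi|U]\|^2\le C\eps\,\I$ by~\eqref{Xi}.

\step5{Conclusion}
As $\Xi$ is a function of $X$, we have $\E[\Xi|U=u]=\E[L_u\Xi]$. By~\eqref{dual} and~\eqref{Xi},
\[
(1-2\eps)^2\,\I\le\|\Xi\|^2\le\|\E[\Xi|U]\|^2+C\eps\,\I\le(K+1)^2\,\mathscr C+C\eps\,\I\,.
\]
With~\eqref{Info}, this proves~\eqref{Goal}.\qed

\subsection{Bibliographical comments}
Step 3 is an IMS localization in the variable $\xi$. The number $k\log(1+\mathscr C)$ is Sibson's mutual information of order $1/\gamma$; see~\cite{EGI} for this notion and for bounds of means by mutual informations. For the logarithmic Sobolev inequality, the relevance of mixtures of translated optimal functions was shown by Eldan, Lehec and Shenfeld~\cite{ELS}. In that setting, improved constants were obtained under a Poincar\'e inequality in~\cite{FIL} and under a Gaussian moment condition in~\cite{BDS}.

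\section{Optimality}\label{Sec:Optimality}

All lower bounds come from two explicit families.

\subsection{Dilations}
Let $m>m_1$ and $X=sY$ with $s>1$. Then $K[X]=s$, $\varrho[X]\le10\,s$, and by~\eqref{ID},
\[
\I=s^2(1-s^{-\alpha})^2\,\|Y\|^2\,,\qquad\D=2\,(\alpha-1)\,\|Y\|^2\int_1^sz^{1-\alpha}(1-z^{-\alpha})\,dz\,.
\]
The integral is at most $(s-1)(1-s^{-\alpha})\le s\,(1-s^{-\alpha})^2$. Hence
\begin{equation}\label{dil}
\frac\I\D\ge\frac s{2\,(\alpha-1)}\,.
\end{equation}

\subsection{Three bumps}
Let $\rho\ge1$, $0<\eps\le1/4$, $\beta=\eps^{-1/k}$ and $R=\rho\sqrt\beta$. We define $v=\P^{-n}$ by
\[
\P=\min\big\{\beta_0+|x|^2\,,\;\beta+|x-R\,e_1|^2\,,\;\beta+|x+R\,e_1|^2\big\}\,,
\]
where $\beta_0$ is such that $v$ has mass $\M$. Since $(\beta+|x|^2)^{-n}dx/\M$ is $\beta^{-k}$ times the law of $\sqrt\beta\,Y$, we have $1-2\eps\le\beta_0^{-k}\le1$. The minimum is achieved by the last two functions on two half-spaces $\Omega_\pm$. They contain $\pm R\,e_1$, so that $\eps/2\le\Pb(\Omega_\pm)\le\eps$. Let $\Omega=\Omega_+\cup\Omega_-$ and $w=\Pb(\Omega)$. Then $\xi=R\,e_1(\one_{\Omega_+}-\one_{\Omega_-})$ and $\I=w\,R^2\in[\rho^2\eps^\gamma,2\rho^2\eps^\gamma]$.

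\begin{lemma}\label{Lem:Bumps}
The function $v$ belongs to $\mathscr V$ and satisfies
\begin{gather}
\frac\I\D\ge\gamma\,\rho^2\max\Big\{1,\frac k{1+\log(1/\eps)}\Big\}\,,\label{ratio}\\
\Pb(|X|>s)\le(40/s)^N+2\,\eps\,\one_{s<2R}\,,\quad\varrho[v]\le C\rho\,,\quad\limsup_{\eps\to0}K[v]\le\rho+41\,.\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Delta\P\le2d$ in the sense of distributions, so that $\|V\|^2\le\frac d{2(n-1)}\,\E\P$. On the other hand, $\E\P-\|V\|^2=(1-w)\,\beta_0+w\,\beta$. With~\eqref{ID}, this gives
\[
1+\gamma\,\D\le\frac{k-1}{n-1}\,\E\P\le(1-w)\,\beta_0+w\,\beta\,.
\]
From $1-w\le\beta_0^{-k}$ we get $(1-w)\,\beta_0\le(1-w)^\gamma\le1-\gamma\,w$. Hence $\gamma\,\D\le w\,\beta\,(1-\gamma\,\eps^{1/k})$, which implies~\eqref{ratio}.

By summing the contributions of the three bumps, we find $\Pb(|V|>s)\le3\,(10/s)^N$. Thus $\varrho[V]\le20$. As $X=\xi+V$, the first two bounds in~\eqref{tails} follow.

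For the last one, we write $X=\xi+V\one_\Omega+X\one_{\Omega^c}$, where each term is centered. For any density $L$, we have $(\E[L\one_{\Omega_\pm}])^2\le\E[L\one_{\Omega_\pm}]\le\ell\,\eps^{1/k}$, so that $|\E[L\xi]|^2\le\rho^2\ell$. By~\eqref{twobounds}, $|\E[LV\one_\Omega]|^2\le40^2\ell$. Moreover $\xi$ and $V\one_\Omega$ tend to $0$ in $\mathrm L^j$ as $\eps\to0$, for any $j<N$. We use the two bounds just obtained for large $\ell$, and the second bound of~\eqref{twobounds} for bounded $\ell$. This shows that $\limsup K[\xi]\le\rho$ and $\limsup K[V\one_\Omega]\le40$. Finally, the law of $X\one_{\Omega^c}$ is obtained from the law of $\sqrt{\beta_0}\,Y$ by moving a symmetric part of the mass to the origin. By convexity, $K[X\one_{\Omega^c}]\le\sqrt{\beta_0}\to1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{A} and~\ref{B}~(i)]
The terms involving $\alpha-1$ come from~\eqref{dil}, with $s=K$ and $s=\varrho/10$ respectively. For Theorem~\ref{A} with $K>42$, take $1\le\rho<K-41$, let $\eps\to0$ and then $\rho\to K-41$. For Theorem~\ref{B}~(i), take $\eps=1/4$ and $\rho=c\,\varrho$.
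\end{proof}

\subsection{Prescribing the second moment}
Assume that $\rho\ge C$, with $C$ large, and $\sqrt\I\le\|Y\|/4$. Let $s=\|Y\|/\|X\|$, and let $\tilde v\in\mathscr V_2$ correspond to $\tilde X=sX$. By~\eqref{T1}, $s\in[2/3,2]$. We have $\tilde\xi=s\,\xi+(s-s^{1-\alpha})\,V$ and $\|V\one_\Omega\|^2\le2\,\eps^\gamma\|Y\|^2\le C\,\I/\rho^2$. By restricting $\tilde\xi$ to $\Omega$, we obtain
\begin{equation}\label{tilde}
\tilde\I\ge\I/4\,,\qquad\Pb(|\tilde X|>z)\le(80/z)^N+2\,\eps\,\one_{z<4R}\,,\qquad\varrho[\tilde v]\le C\rho\,.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{B}~(ii)]
If $m=m_1$, then $\tilde\D=\D$ and $\|Y\|\ge1$. Take $\rho=c\,\varrho$ and $\eps^\gamma=1/(32\,\rho^2)$. Then $\I\le1/16$, and~\eqref{ratio} gives $\tilde\I/\tilde\D\ge c\,\varrho^2\,(1+d/\log\varrho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}~(ii)]
The condition is sufficient by~\eqref{matched}. For the converse, $d$ and $m$ are fixed. By~\eqref{T1}, $\|X\|^2=\|V\|^2+2\,\E[\xi\cdot V\one_\Omega]+\I=\|Y\|^2+O(\sqrt\D+\I)$, so that $s-1=O(\sqrt\D+\I)$. The deficit of $zX$ is a nonnegative function of $z$ whose second derivative is bounded near $z=1$. Its derivative at $z=1$ is therefore $O(\sqrt\D)$, and
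\begin{equation}\label{quadratic}
\tilde\D\le C_{d,m}\,(\D+\I^2)\le C_{d,m}\,(\rho^{-2}+\I)\,\tilde\I\,.
\end{equation}
Assume that $R^N\omega(4R)\to\infty$ along a sequence $R\to\infty$. Fix $\rho$ and take $\eps=(\rho/R)^N$. Then $\I\to0$, and eventually $2\eps\le\omega(4R)/2$. Since $(80/z)^N\le\omega(z)/2$, the tails of $\tilde v$ are bounded by $\omega$ according to~\eqref{tilde}. By~\eqref{quadratic}, the constant in~\eqref{S} is at least $\rho^2/C_{d,m}$, and $\rho$ is arbitrary.
\end{proof}

\subsection{Bibliographical comments}
Distant bumps were used to disprove stability estimates for the logarithmic Sobolev inequality in~\cite{ELS,Kim}; see also the review~\cite{BDS2}. They appear in~\cite[Section~7.3]{BDNS}, with a diverging second moment. Taking a minimum of pressures, rather than a sum of densities, is what gives the exact constant in~\eqref{ratio}.

\section{Discussion of the method}\label{Sec:Discussion}

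\subsection{The second moment is not enough}
Theorem~1.15 and Corollary~1.17 of~\cite{BDNS} assert, on the basis of a compactness argument, that~\eqref{S} holds on the whole of $\mathscr V_2$ in the subcritical range. By Theorem~\ref{C}~(ii), this cannot be true with a constant independent of the function. Our examples belong to the vanishing case of that argument, in which the remainder of the Taylor expansion of the entropy is not negligible compared with the quadratic term. The constructive results of~\cite{BDNS} do not rely on these two statements.

If $\rho\to\infty$ and $\eps^\gamma=\rho^{-4}$, then~\eqref{quadratic} gives $\tilde\D=O(\tilde\I^2)$ with $\tilde\I\to0$. The exponent $2$ in the estimate $\mathcal I-4\,\mathcal F\ge c_{d,m}\,\mathcal F^2$, proved on $\mathscr V_2$ for $m>m_1$ by Dolbeault and Toscani~\cite{DT}, is therefore optimal.

In~\cite[Theorem~6.1]{BDNS}, the dependence on $A=\M\,\varrho^d$ is printed as $A^{1/(2d)}$. By Theorem~\ref{B}~(ii) it has to be read as $A^{2/d}$, which is the power given by the proof there.

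\subsection{Limitations}
No constant in this paper comes from a compactness argument, and all of them can be computed by following the proofs. We have not evaluated them, and the truncation of Section~\ref{Sec:Small} would give poor numerical values. Our estimates are not uniform as $p\to\infty$ in dimensions $d=1$ and $2$. The exact value of $\Lambda(K)$ for finite $K$ remains open.

\end{document}
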